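\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\Sc}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\be}{\mathbf e}
\newcommand{\bi}{\mathbf i}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wdt}{wd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title[Second centralizers of $q$-Schur superalgebras]
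{Second centralizers of $q$-Schur superalgebras and non-liftable invariants of $GL(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coulembier, Etingof, Kleshchev and Ostrik raised the problem of showing that the dimension of $\End_{GL(m|n)}(V^{\otimes r})$ is independent of the characteristic, and of describing the corresponding integral form. We prove that this independence holds in all degrees if and only if $\min(m,n)\le1$. If $m,n\ge2$, then in every odd characteristic $p<m+n$ and every degree $r\ge 2mn-1$ there are invariants which do not lift to characteristic zero. For $GL(m|1)$ we give generators and a basis of the invariants in every odd characteristic. The proofs use signed $q$-permutation modules. They also cover Hecke algebras at roots of unity, and have consequences for $\imath$Schur superalgebras.
\end{abstract}

\maketitle
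\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Schur--Weyl duality for the general linear group is insensitive to the ground field. De Concini and Procesi \cite{DP76} proved that $\End_{GL(m)}(V^{\otimes r})$ is always spanned by permutations, and that its dimension is the same in all characteristics. The version for Hecke algebras is due to Du--Parshall--Scott \cite{DPS98}, and H\"arterich \cite{Ha99} gave a basis of Murphy type. Donkin \cite{Do20} extended the double centralizer property and the invariance of dimension to many other sums of Young permutation modules.

Now let $V$ be a superspace of dimension $m|n$. In characteristic zero the duality between $GL(m|n)$ and $\fS_r$ was found by Sergeev \cite{Se84} and Berele--Regev \cite{BR87}, and it was quantized by Mitsuhashi \cite{Mi06}. It shows that $\End_{GL(m|n)}(V^{\otimes r})$ has dimension
\[
c_{m|n,r}:=\sum_{\ld\vdash r,\ \ld_{m+1}\le n}(\dim S^\ld)^2,
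\]
where $S^\ld$ is the Specht module. Coulembier--Etingof--Kleshchev--Ostrik \cite{CEKO22} discovered that in odd characteristic $p\le m+n$, with $mn\ne0$, the permutations fail to span in some degrees. The missing invariants detected by their argument still come from characteristic zero: certain elements of $\ZZ\fS_r$ become divisible by $p$ as operators on tensor superspace. They therefore suggested the following approach to a corrected first fundamental theorem \cite[Introduction and \S5]{CEKO22}.
\begin{enumerate}
\item[(P1)] Show that $\dim\End_{GL(m|n)}(V^{\otimes r})$ does not depend on $p$.
\item[(P2)] Determine the lattice obtained from the image of $\ZZ\fS_r$ by dividing by $p$ wherever this is possible.
\end{enumerate}
They carried out both steps for $GL(2|1)$ with $p=3$ and $r=5$. They also proved that for $GL(1|1)$ the permutations always span.

\subsection{}
We determine the pairs $(m,n)$ for which the assertion in (P1) is true, and we solve (P2) for those pairs. Let $\K$ be a field of characteristic $\ne2$ and let $q\in\K\setminus\{0,-1\}$. Let $e\in\{3,4,\dots,\infty\}$ be minimal with $1+q+\dots+q^{e-1}=0$. The Hecke algebra $\HH_r$ acts on $V^{\otimes r}$. Its centralizer is the $q$-Schur superalgebra $\Sc_{m|n,r}$, and we study the second centralizer
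\[
\CC_{m|n,r}:=\End_{\Sc_{m|n,r}}(V^{\otimes r}).
\]
For $q=1$ in characteristic $p$ we have $e=p$ and $\CC_{m|n,r}=\End_{GL(m|n)}(V^{\otimes r})$; see \cite{Do01,BK03}.

\begin{thm}\label{thm:A}
Let $m,n\ge2$ and $e<m+n$. Then $\dim\CC_{m|n,r}>c_{m|n,r}$ for all $r\ge2mn-1$. If $e=m+n-1$, the inequality holds for all $r\ge mn+m+n-1$.
\end{thm}

For example, $\End_{GL(2|2)}(V^{\otimes7})$ has dimension $7!=5040$ in characteristic $0$, and at least $5042$ in characteristic $3$.

Let $y_{(j)}\in\HH_r$ be the $q$-antisymmetrizer on the first $j$ letters, and put $[j]^!=\sum_{w\in\fS_j}q^{-\ell(w)}$.

\begin{thm}\label{thm:B}
If $\min(m,n)\le1$, then $\dim\CC_{m|n,r}=c_{m|n,r}$ for all $\K$, $q$ and $r$. For $m\ge1$, the operators $y_{(m+j)}/[j]^!$ on the tensor superspace of type $(m|1)$ are defined over $\ZZ[q,q^{-1}]$, and together with $\HH_r$ they generate $\CC_{m|1,r}$.
\end{thm}

An explicit basis is given in Theorem~\ref{thm:basis}. Taking $q=1$, and $p=3$ in Theorem~\ref{thm:A}, we obtain the answer to (P1).

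\begin{cor}
The dimension of $\End_{GL(m|n)}(V^{\otimes r})$ is the same in all characteristics $\ne2$, for every $r$, if and only if $\min(m,n)\le1$.
\end{cor}

Our setting is close to that of Chen and Luo \cite{CL22}. Building on Du--Rui \cite{DR11} and Lai--Nakano--Xiang \cite{LNX20}, they write tensor superspace as a sum of signed $q$-permutation modules, and cut it down to smaller tensor superspaces with elements of the Hecke algebra. In their setting this leads to a Morita equivalence. We cut with a symmetrizer, which need not be a multiple of an idempotent. This still carries a non-liftable invariant from type $(m|n)$ to types $(m+1|n)$ and $(m|n+1)$. The first such invariant, for $m+n=e+1$, is found in a block of weight two, using the decomposition numbers of Richards \cite{Ri96}.

Section~2 fixes the framework. Section~3 develops the passage from $(m|n)$ to $(m+1|n)$. Theorem~\ref{thm:A} is proved in Section~4 and Theorem~\ref{thm:B} in Section~5. Section~6 transfers both results to the $\imath$Schur superalgebras of \cite{CL22}.

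\subsection{}
Some finer questions are not answered here. For a fixed finite $e$, we do not treat the range $m,n\ge2$, $m+n\le e$. In the range of Theorem~\ref{thm:A} we do not determine the exact dimension or a set of generators, and we do not claim that the bound $2mn-1$ is optimal. The theorem shows that no integral form of $\mathbb Q\fS_r$ can supply all invariants there. It is natural to ask whether the diagrams of Definition~\ref{def:witness} supply the remaining generators.

\subsection*{Notational convention}
Extending $\K$ changes none of the dimensions above, so we take $\K$ algebraically closed. Modules are finitely generated. We write $\unlhd$ for the dominance order, $\ld'$ for the conjugate of a partition $\ld$, and $(k,\ld)$ for $(k,\ld_1,\ld_2,\dots)$.

\section{Hecke algebras and $q$-Schur superalgebras}

\subsection{Hecke algebras}
The algebra $\HH=\HH_r$ has basis $\{T_w\mid w\in\fS_r\}$, and its generators satisfy $(T_i-q)(T_i+1)=0$. Let $*$ be the anti-involution $T_w\mapsto T_{w^{-1}}$, and let $\sharp$ be the involution $T_i\mapsto q-1-T_i$. Taking the coefficient of the identity defines a symmetrizing form $\tau$ on $\HH$. For a composition $\alpha$ put
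\[
x_\alpha=\sum_{w\in\fS_\alpha}T_w,\qquad y_\alpha=\sum_{w\in\fS_\alpha}(-q)^{-\ell(w)}T_w .
\]
These elements are fixed by $*$, and exchanged by $\sharp$ up to units. The elements $x_{(j)},y_{(j)}$ involve the first $j$ letters, and are $0$ if $j>r$.

For a left module $U$, let $U^\circ$ be its dual with respect to $*$, and $U^\sharp$ its twist by $\sharp$. We use the Specht modules $S^\ld$ of \cite{DJ86}, so that $S^{(r)}$ is trivial. If $\ld$ is $e$-regular, $S^\ld$ has a simple head $D^\ld$, which occurs in $S^\rho$ only for $\rho\unlhd\ld$. If $\ld$ is $e$-restricted, $S^\ld$ has a simple socle $D_\ld$, which occurs in $S^\rho$ only for $\rho\unrhd\ld$. Each of the two families lists all simple modules. They are self-dual, and $(D^\ld)^\sharp\cong D_{\ld'}$. Our $D_\ld$ is the module denoted $D^\ld$ in \cite{Ma99}.

\subsection{Signed $q$-permutation modules}
Let $\Lambda(m|n,r)$ be the set of compositions $\gamma=(\alpha|\beta)$ of $r$ with $m$ even parts $\alpha_i\ge0$ and $n$ odd parts $\beta_j\ge0$. Put
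\[
z_\gamma=x_\alpha y_\beta,\qquad M^\gamma=z_\gamma\HH,\qquad M=M_{m|n,r}=\bigoplus_{\gamma\in\Lambda(m|n,r)}M^\gamma,
\]
where $y_\beta$ involves the last $|\beta|$ letters. Let $V$ have basis $\be_1,\dots,\be_{m+n}$, the first $m$ vectors being even. We use two facts from \cite[\S5 and \S8]{DR11}; see \cite[\S2]{CL22} for type B.

First, $M\cong V^{\otimes r}$ as right $\HH$-modules, with $M^\gamma$ corresponding to the weight space of weight $\gamma$. The action on basis tensors is
\begin{equation}\label{eq:action}
\be_\bi T_k=\begin{cases}
\pm\be_{\bi s_k},& i_k<i_{k+1},\\
q_{i_k}\be_\bi,& i_k=i_{k+1},\\
\pm q\,\be_{\bi s_k}+(q-1)\be_\bi,& i_k>i_{k+1}.
\end{cases}
\end{equation}
Here $q_i=q$ for $i\le m$ and $q_i=-1$ for $i>m$, and the sign is $-$ exactly when $i_k,i_{k+1}>m$. This isomorphism is defined over $\ZZ[q,q^{-1}]$.

Second, since $q\ne-1$, the space $\Hom_\HH(M^\delta,M^\gamma)$ has a basis indexed by the double cosets with trivial even--odd intersections. Each basis element is defined over $\ZZ[q,q^{-1}]$ and is left multiplication by an element of $\HH$.

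We abbreviate $\Sc=\End_\HH(M)$ and $\CC=\End_\Sc(M)$. Elements of $\CC$ preserve each $M^\gamma$. In particular they are even, so no signs enter the definition of $\CC$.

\subsection{Liftable endomorphisms}\label{ss:lift}
Suppose that $e<\infty$. If $q\ne1$, let $\OO=\K[[\varpi]]$ and $\widehat q=q+\varpi$. If $q=1$, let $\OO$ be the ring of Witt vectors of $\K$, with $\varpi=p$ and $\widehat q=1$. Let $F$ be the fraction field of $\OO$. We write $\hH,\widehat M$ for the objects over $\OO$ with parameter $\widehat q$, and $\HH_F,M_F$ for those over $F$.

The algebra $\HH_F$ is split semisimple, with irreducible characters $\chi_\ld$, and
\begin{equation}\label{eq:schur}
\tau=\sum_{\ld\vdash r}s_\ld^{-1}\chi_\ld .
\end{equation}
Up to a unit, the Schur element $s_\ld$ is the product of the $\widehat q$-integers of the hook lengths of $\ld$ \cite{GP00}. If $\ld$ has $e$-weight two, then exactly two hook lengths are divisible by $e$, and each is $e$ or $2e$. In that case $s_\ld$ has valuation $2$.

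Let $\widehat\CC$ consist of the endomorphisms of $\widehat M$ that are given by right multiplication by an element of $\HH_F$. By Young's rule, the constituents of $M_F$ are the $S^\ld_F$ with $\ld_{m+1}\le n$. So $\widehat\CC$ is a pure sublattice of $\End_\OO(\widehat M)$ of rank $c_{m|n,r}$. Its reduction modulo $\varpi$ lies in $\CC$, because the basis of $\Sc$ is defined over $\OO$. We call the elements of this reduction \emph{liftable}. Thus $\dim\CC\ge c_{m|n,r}$, with equality if and only if every element of $\CC$ is liftable.

\begin{lem}\label{lem:degree}
If $f\in\CC_{m|n,r}$ is not liftable, then $f\otimes1$ is a non-liftable element of $\CC_{m|n,r+1}$.
\end{lem}

\begin{proof}
We have $f\otimes1\in\CC_{m|n,r+1}$, since $\Sc_{m|n,r+1}\subseteq\Sc_{m|n,r}\otimes\End(V)$.

We use the familiar Markov partial trace. As the $\widehat q_i$ are units, the equations
\[
\widehat q_iK_i+(\widehat q-1)\sum_{j<i}K_j=1\qquad(1\le i\le m+n)
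\]
have a solution in $\OO$. For $g\in\End(V^{\otimes r}\otimes V)$ put $\tr g=\sum_jK_jg_{jj}$, where the $g_{jj}\in\End(V^{\otimes r})$ are the diagonal blocks. This is a map of $\End(V^{\otimes r})$-bimodules defined over $\OO$, and $\tr T_r=1$ by \eqref{eq:action}. Since $\HH_{r+1}=\HH_r+\HH_rT_r\HH_r$, it sends liftable elements to liftable elements. Finally, $f=\tr((f\otimes1)\circ T_r)$.
\end{proof}

\subsection{The functor $\Phi$}\label{ss:Phi}
For a left $\HH$-module $U$ put
\[
\Phi(U)=\Phi_{m|n}(U)=\bigoplus_{\gamma\in\Lambda(m|n,r)}z_\gamma U .
\]
If $\xi\colon M^\delta\to M^\gamma$ is left multiplication by $h$, we let $\xi$ act as $h\colon z_\delta U\to z_\gamma U$. This depends only on $hz_\delta=\xi(z_\delta)$, and makes $\Phi(U)$ an $\Sc$-module. The functor $\Phi$ preserves injections and surjections, and $\Phi(\HH)=M$. Since $z_\gamma^*=z_\gamma$, we have $\dim\Phi(U^\circ)=\dim\Phi(U)$.

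Up to a unit, $z_{(\alpha|\beta)}^\sharp$ is conjugate to $z_{(\beta|\alpha)}$ by some $T_w$. So $\sharp$ identifies $\CC_{m|n,r}$ with $\CC_{n|m,r}$, preserves liftability, and identifies $\Phi_{m|n}(U)$ with $\Phi_{n|m}(U^\sharp)$. We refer to this as \emph{symmetry}.

For $m\ge1$ write $\Phi(U)^{\ge j}=\bigoplus_{\alpha_1\ge j}z_{(\alpha|\beta)}U$.

\begin{lem}\label{lem:gen}
If $m\ge1$, then $\Phi(\HH x_{(j)}U)\subseteq\Sc\cdot\Phi(U)^{\ge j}$.
\end{lem}

\begin{proof}
For $u\in U$, the map $M\to\Phi(U)$, $t\mapsto tu$, is $\Sc$-linear and sends $Mx_{(j)}$ onto $\Phi(\HH x_{(j)}u)$. So it suffices to show that $Mx_{(j)}$ lies in $N=\Sc\cdot M^{\ge j}$.

We have $Mx_{(j)}\subseteq\Gamma\otimes V^{\otimes(r-j)}$, where $\Gamma\subseteq V^{\otimes j}$ is the common $q$-eigenspace of $T_1,\dots,T_{j-1}$. By Frobenius reciprocity, the weight space $\Gamma^\gamma$ has dimension $1$ if all odd parts of $\gamma$ are at most $1$, and is zero otherwise.

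The divided powers $F_i^{(c)}$ of the Chevalley generators of quantum $\mathfrak{gl}_{m|n}$ act on all tensor powers and commute with the Hecke algebras \cite{Mi06,DG14}. Here $c\le1$ if $i=m$. The operator $F_i^{(c)}$ sends a basis tensor to a combination, with nonzero coefficients, of all basis tensors obtained by changing $c$ entries $i$ into $i+1$. For weight vectors $t,t'$ we have
\begin{equation}\label{eq:coprod}
F_i^{(c)}(t\otimes t')=\sum_{l=0}^c u_l\,F_i^{(l)}t\otimes F_i^{(c-l)}t',\qquad u_l\in\K^\times .
\end{equation}

The space $\Gamma'=\{t\in V^{\otimes j}\mid t\otimes V^{\otimes(r-j)}\subseteq N\}$ is spanned by weight vectors and contains $\be_1^{\otimes j}$. By \eqref{eq:coprod} and induction on $c$, it is stable under all $F_i^{(c)}$.

Let $\Gamma^\gamma\ne0$. Starting from $\be_1^{\otimes j}$, apply $F_{i-1}^{(\gamma_i)}\cdots F_1^{(\gamma_i)}$ for $i=m+n,\dots,2$ in turn. Each operator introduces a letter that was absent, so no cancellation occurs. The result is a nonzero vector of $\Gamma^\gamma\cap\Gamma'$. Hence $\Gamma\subseteq\Gamma'$.
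\end{proof}

\section{Adding rows and columns}

\subsection{Adding a row to a module}
Define the \emph{width} and \emph{height} of a nonzero $\HH_r$-module by
\[
\wdt U=\max\{j\mid x_{(j)}U\ne0\},\qquad \hgt U=\max\{j\mid y_{(j)}U\ne0\}=\wdt U^\sharp .
\]
In this section $\HH_r$ is embedded in $\HH_{k+r}$ on the last $r$ letters, so it commutes with $x_{(k)}\in\HH_{k+r}$. Part (1) of the next lemma is a form of row removal for classical $q$-Schur algebras; compare \cite[\S4.2]{Do98} and \cite{FHK08}.

\begin{lem}\label{lem:row}
Let $U$ be an $\HH_r$-module with simple head $D_\ld$, simple socle $D_\rho$ and $\wdt U\le k$. Suppose that $(k,\ld)$ and $(k,\rho)$ are $e$-restricted partitions.
\begin{enumerate}
\item There is an $\HH_{k+r}$-module $\widetilde U$ of width $k$, with simple head $D_{(k,\ld)}$ and simple socle $D_{(k,\rho)}$, such that $x_{(k)}\widetilde U\cong U$. If $U$ is simple, so is $\widetilde U$.
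\item The module $\Phi_{m+1|n}(\widetilde U)$ is generated by its subspace $\Phi_{m+1|n}(\widetilde U)^{\ge k}=\Phi_{m|n}(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A=\Sc_{k+r|0,k+r}$ be the $q$-Schur algebra, with its cellular semistandard basis \cite[Chapter~4]{Ma99} and simple modules $L(\sigma)$. Let $\xi$ and $\omega$ be the idempotents of the weights $(k,1^r)$ and $(1^{k+r})$. Then $\omega A\omega=\HH_{k+r}$, and $\omega L(\sigma)$ is $D_\sigma$ if $\sigma$ is $e$-restricted and $0$ otherwise.

Let $\bar A$ be the quotient of $A$ by the span of the basis elements whose shape has first row longer than $k$. The idempotent of any weight with a part greater than $k$ vanishes in $\bar A$. Left multiplication gives an algebra map $\HH_r\to\xi\bar A\xi$. It kills the ideal $I$ generated by the symmetrizer on $k+1$ letters. This ideal is spanned by the Murphy basis elements of shapes $\sigma$ with $\sigma_1>k$.

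A semistandard tableau of type $(k,1^r)$ with first row of length at most $k$ consists of a row of $k$ ones above a standard tableau. So, by the definition of the semistandard basis, the remaining Murphy basis elements map to the semistandard basis of $\xi\bar A\xi$. Thus $\xi\bar A\xi\cong\HH_r/I$ as cellular algebras, and $\xi L(k,\sigma)\cong D_\sigma$ for $e$-restricted $\sigma$ with $\sigma_1\le k$.

Since $IU=0$, we can form $\bar A\xi\otimes_{\xi\bar A\xi}U$. Let $Y$ be its quotient by the largest submodule killed by $\xi$. Then $\xi Y=U$, and no nonzero submodule or quotient of $Y$ is killed by $\xi$. So $Y$ has simple head $L(k,\ld)$ and simple socle $L(k,\rho)$, and $Y$ is simple if $U$ is.

Put $\widetilde U=\omega Y$. By the restrictedness assumption, no nonzero submodule or quotient of $Y$ is killed by $\omega$. The same holds for $\Phi_{k+r|0}(\widetilde U)$, since the maps $\widetilde U\twoheadrightarrow x_\alpha\widetilde U\hookrightarrow\widetilde U$ are induced by elements of $A$. A module with this property is determined by its image under $\omega$. Hence $Y\cong\Phi_{k+r|0}(\widetilde U)$.

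Comparing weight spaces gives $x_{(k)}\widetilde U\cong U$ and $x_{(k+1)}\widetilde U=0$. The assertions on the head and socle follow because $\Phi_{k+r|0}$ preserves injections, surjections and direct sums.

(2) The module $\widetilde U$ is generated by $x_{(k)}\widetilde U$, because $x_{(k)}$ does not kill its simple head. Moreover $z_{(k,\gamma)}\widetilde U=z_\gamma U$ and $\wdt\widetilde U=k$. Now apply Lemma~\ref{lem:gen}.
\end{proof}

\subsection{Simple modules}
The Murphy basis shows that $\wdt D_\ld\le\ld_1$. So Lemma~\ref{lem:row} gives
\[
x_{(k)}D_{(k,\ld)}\cong D_\ld,\qquad \wdt D_\ld=\ld_1,\qquad \hgt D^\rho=\rho'_1 .
\]
The next two statements belong to the circle of results of Xu \cite{Xu97}, Brundan--Kujawa \cite{BK03} and Du--Lin--Zhou \cite{DLZ18}. We include proofs that work for all $e$.

\begin{cor}\label{cor:vanish}
Let $\ld$ be $e$-restricted with more than $m$ rows, and write $D_{(\ld_{m+1},\ld_{m+2},\dots)}\cong D^\rho$. Then $\Phi_{m|n}(D_\ld)\ne0$ if and only if $\rho_1\le n$.
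\end{cor}

\begin{proof}
By Lemma~\ref{lem:row}(2), removing the first row and lowering $m$ by one does not affect whether $\Phi_{m|n}(D_\ld)$ vanishes. This reduces us to $\Phi_{0|n}(D^\rho)\cong\Phi_{n|0}(D_{\rho'})$. Removing rows again, we see that the latter is nonzero exactly when $\rho'$ has at most $n$ rows.
\end{proof}

\begin{lem}\label{lem:height}
Let $(k,\ld)$ be $e$-restricted with $\ld\ne\emptyset$, and let $h=\hgt D_\ld$. Then $\hgt D_{(k,\ld)}$ is $h$ if $e\mid k+h$, and $h+1$ otherwise.
\end{lem}

\begin{proof}
The $e$-regular label of $D_\ld=(D^{\ld'})^\sharp$ is the Mullineux image of $\ld'$ \cite{FK97,Br98}. Let $R=\ld_1$, and let $L$ be the size of the $e$-rim of $\ld'$. By the definition of the Mullineux map, $h=L-R$ if $e\mid L$, and $h=L-R+1$ otherwise.

The rim of $(k,\ld)'$ is the rim of $\ld'$ shifted one step to the right, followed by the nodes $(R,1),\dots,(k,1)$. Of these nodes, $(R,1)$ belongs to the $e$-rim exactly when the last segment of the old $e$-rim is incomplete, that is, when $e\nmid L$. The other $k-R$ nodes always belong to it. So the new $e$-rim has size $k+h$. Apply the formula of the first paragraph to $(k,\ld)'$, which has $k$ rows.
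\end{proof}

\subsection{Witnesses}
\begin{defn}\label{def:witness}
A \emph{witness} of type $(m|n)$ and degree $r$ is a diagram of left $\HH_r$-modules
\[
\HH_r\xrightarrow{\ \pi\ }U\hookleftarrow D\twoheadleftarrow U'\xrightarrow{\ \iota\ }\HH_r
\]
with the following properties.
\begin{enumerate}
\item The module $D$ is simple, and is both the socle of $U$ and the head of $U'$. The head $D_1$ of $U$ and the socle $D_2$ of $U'$ are simple.
\item We have $\Phi(D)\ne0$, and the maps $\Phi(U')\to\Phi(D)\to\Phi(U)$ are bijective.
\item The following element of $\CC_{m|n,r}$ is not liftable:
\[
f\colon M\xrightarrow{\Phi(\pi)}\Phi(U)\cong\Phi(D)\cong\Phi(U')\xrightarrow{\Phi(\iota)}M .
\]
\end{enumerate}
We call $D,D_1,D_2$ the simple modules of the witness.
\end{defn}

\begin{prop}\label{prop:step}
Suppose given a witness of type $(m|n)$ and degree $r$, with $m,n\ge1$.
\begin{enumerate}
\item If $0\le k-\wdt X<e$ for $X=D,D_1,D_2$, then there is a witness of type $(m+1|n)$ and degree $r+k$. Its simple modules are obtained by the rule $D_\ld\mapsto D_{(k,\ld)}$.
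\item If $0\le k-\hgt X<e$ for $X=D,D_1,D_2$, then there is a witness of type $(m|n+1)$ and degree $r+k$. Its simple modules are obtained by adding a first column of length $k$ to the $e$-regular labels.
\end{enumerate}
\end{prop}

\begin{proof}
By symmetry it is enough to prove (1).

\emph{Step 1: the modules.} We claim that $\wdt U=\wdt D$. If $x_{(j)}U\ne0$, then $D\subseteq\HH x_{(j)}U$, and Lemma~\ref{lem:gen} gives
\[
0\ne\Phi(D)\subseteq\Sc\cdot\Phi(U)^{\ge j}=\Sc\cdot\Phi(D)^{\ge j}.
\]
Hence $x_{(j)}D\ne0$, which proves the claim.

So Lemma~\ref{lem:row} provides a module $\widetilde U$ with $x_{(k)}\widetilde U=U$. Its socle $\widetilde D$ satisfies $x_{(k)}\widetilde D=D$. The module $\Phi_{m+1|n}(\widetilde U)$ is generated by $\Phi_{m|n}(U)=\Phi_{m|n}(D)$, which lies in $\Phi_{m+1|n}(\widetilde D)$. Therefore
\[
\Phi_{m+1|n}(\widetilde U)=\Phi_{m+1|n}(\widetilde D)\ne0 .
\]

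Apply the same construction to $(U')^\circ$ and dualize the result. Since $x_{(k)}(W^\circ)\cong(x_{(k)}W)^\circ$ for every module $W$, we obtain a surjection $\widetilde U'\to\widetilde D$ with $x_{(k)}\widetilde U'=U'$. It becomes bijective under $\Phi_{m+1|n}$, by dimensions. After rescaling, it restricts to the given map $U'\to D$.

\emph{Step 2: the maps.} Choose $\widetilde\pi\colon\HH_{k+r}\to\widetilde U$ with $x_{(k)}\widetilde\pi(1)=\pi(1)$. Composition with $\tau$ identifies the module maps into a Hecke algebra with the linear forms on the module. So we can choose $\widetilde\iota\colon\widetilde U'\to\HH_{k+r}$ such that $\tau\widetilde\iota$ extends $\tau\iota$.

Let $\pr\colon\HH_{k+r}\to\HH_r$ be the projection killing the $T_w$ with $w\notin\fS_r$. It is a map of $\HH_r$-bimodules with $\tau\circ\pr=\tau$. Hence $\pr\widetilde\iota=\iota$ on $U'$.

Let $\widetilde f\in\CC_{m+1|n,k+r}$ be defined by the new diagram. Take $t\in M^\gamma$, so that $x_{(k)}t\in M^{(k,\gamma)}$. Then $\widetilde\pi(x_{(k)}t)=\pi(t)\in z_\gamma D$. Let $u'$ be the preimage of this vector in $z_\gamma U'=z_{(k,\gamma)}\widetilde U'$. We get
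\[
\pr\widetilde f(x_{(k)}t)=\pr\widetilde\iota(u')=\iota(u')=f(t).
\]

\emph{Step 3: non-liftability.} Suppose that $\widetilde f$ lifts to right multiplication by $g\in\HH_{k+r,F}$. Then
\[
t\longmapsto\pr(x_{(k)}tg)=t\cdot\pr(x_{(k)}g)
\]
preserves $\widehat M_{m|n,r}$ and reduces to $f$. So $f$ is liftable, a contradiction.
\end{proof}

\section{Construction of non-liftable invariants}

\subsection{Blocks of weight two}
Let $\ld$ have $e$-weight two. Its core is reached by removing two rim $e$-hooks in succession. Let $\partial\ld$ be the absolute difference of their leg lengths; it does not depend on the choice of hooks.

If $\partial\ld=0$, then $\ld$ has a colour. When $\ld$ has two rim $e$-hooks, it is black if the larger leg length is even. When it has a rim $2e$-hook, it is black if the leg length of that hook is $0$ or $3$ modulo $4$. Otherwise it is white. A \emph{class} consists of the partitions in a block with a given value of $\partial$, and with a given colour if that value is $0$. Recall that $\operatorname{char}\K\ne2$.

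\begin{thm}[Richards {\cite[\S4, Theorem~4.4]{Ri96}}]\label{thm:richards}
Each class is totally ordered by dominance, and its $e$-regular members are those other than the least. For $e$-regular $\rho$, let $\rho^\diamond$ be the next smaller member of its class. Then $[S^\ld:D^\rho]=1$ if $\ld\in\{\rho,\rho^\diamond\}$, or if $\rho^\diamond\lhd\ld\lhd\rho$ and $|\partial\ld-\partial\rho|=1$. Otherwise $[S^\ld:D^\rho]=0$.
\end{thm}

In particular $D^\rho\cong D_{\rho^\diamond}$.

\subsection{A rectangular core}\label{ss:block}
Until the end of \S\ref{ss:first} we fix $a,b\ge1$ with $a+b=e-1$, and put
\[
m=a+1,\qquad n=b+1,\qquad r=ab+2e=mn+m+n-1 .
\]
We consider the block of $\HH_r$ with core $(b^a)$.

Represent a partition $\ld$ by beads at the positions $\ld_i-i+a$, $i\ge1$. The core has beads at the negative integers and at $b,\dots,e-2$. The last beads on the $e$ runners are $t_0<\dots<t_{e-1}$, where
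\[
t_i=i-e\quad(i<b),\qquad t_b=-1,\qquad t_i=i-1\quad(i>b).
\]
For $i<j$ we have $t_j-t_i<e$ unless $i<b<j$, in which case $t_j-t_i>e$.

Write $\langle s,s'\rangle$ for the partition obtained from the core by the two moves $s\to s+e$ and $s'\to s'+e$. The move $t_i\to t_i+e$, applied to the core, has leg length $e-1-i$. Counting the beads passed by the second move gives the following values of $\partial$ for all partitions in the block:
\begin{align*}
\partial\langle t_i,t_j\rangle&=\begin{cases}j-i,& i<b<j,\\ j-i-1,&\text{for all other } i<j,\end{cases}\\
\partial\langle t_i,t_i+e\rangle&=\#\{j>i\mid t_j-t_i<e\},\\
\partial\langle t_i-e,t_i\rangle&=\#\{j<i\mid t_i-t_j<e\}.
\end{align*}
So the partitions with $\partial=0$ are
\[
\sigma_0=\langle t_0-e,t_0\rangle,\qquad \sigma_i=\langle t_{i-1},t_i\rangle\ \ (0<i<e),\qquad \sigma_e=\langle t_{e-1},t_{e-1}+e\rangle .
\]
For $0<i<e$ the rim $e$-hooks of $\sigma_i$ have leg lengths $e-i$ and $e-i-1$. The rim $2e$-hooks of $\sigma_0$ and $\sigma_e$ have leg lengths $2e-1$ and $0$. Hence $\sigma_i$ is black exactly when $e-i$ is even.

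The partitions with $\partial=1$ are
\begin{gather*}
\theta_0=\langle t_1-e,t_1\rangle,\qquad \theta_{e-1}=\langle t_{e-2},t_{e-2}+e\rangle,\\
\theta_i=\langle t_{i-1},t_{i+1}\rangle\quad(0<i<e-1,\ i\ne b),\\
\mu=\langle t_{b-1},t_{b-1}+e\rangle,\qquad \nu=\langle t_{b+1}-e,t_{b+1}\rangle .
\end{gather*}
Increasing $s$ or $s'$ raises $\langle s,s'\rangle$ in the dominance order. Indeed, dominance is tested by the sums $\sum_x\max(x-t,0)$ over the beads $x$, for $t\in\ZZ$, and the contribution of a move $s\to s+e$ is weakly increasing in $s$. Therefore
\begin{equation}\label{eq:chain}
\sigma_0\lhd\theta_0\lhd\dots\lhd\theta_{b-1}\lhd\sigma_b\lhd\mu\lhd\nu\lhd\sigma_{b+1}\lhd\theta_{b+1}\lhd\dots\lhd\theta_{e-1}\lhd\sigma_e,
\end{equation}
where $\sigma_i\lhd\theta_i\lhd\sigma_{i+1}$ for every $i\ne b$. The four middle terms are
\begin{equation}\label{eq:shapes}
\begin{aligned}
\theta_{b-1}&=((b+1)^{a+1},b,1^{a+1}),&\qquad \sigma_b&=((b+1)^{a+2},1^a),\\
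\mu&=(2b+1,(b+1)^a,1^{a+1}),&\nu&=(2b+2,(b+1)^a,1^a).
\end{aligned}
\end{equation}
We need five pairwise non-isomorphic simple modules:
\begin{gather*}
D_1=D^{\sigma_{b+2}}=D_{\sigma_b},\qquad D_2=D^{\sigma_{b+1}}=D_{\sigma_{b-1}},\qquad D=D^\nu=D_\mu,\\
E_\mu=D^\mu=D_{\theta_{b-1}},\qquad E_\nu=D^{\theta_{b+1}}=D_\nu .
\end{gather*}

\begin{lem}\label{lem:block}
\begin{enumerate}
\item The Specht modules containing both $D_1$ and $D_2$ are $S^\mu$ and $S^\nu$, and these are multiplicity free. The module $S^\mu$ has head $E_\mu$ and socle $D$, and does not contain $E_\nu$. The module $S^\nu$ has head $D$ and socle $E_\nu$, and does not contain $E_\mu$.
\item The pairs $(\wdt,\hgt)$ for $D$, $D_1$, $D_2$ are $(2b+1,2a+1)$, $(b+1,a)$, $(b,a+1)$.
\item We have $\Phi_{m|n}(D_1)=0$, while $\Phi_{m|n}$ is nonzero on $D$, $E_\mu$ and $E_\nu$.
\item Every partition $\rho\unlhd\mu$ in the block is $e$-restricted.
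\item The modules $D^\sharp$ and $D_2^\sharp$ are the modules $D$ and $D_1$ attached to the pair $(b,a)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Theorem~\ref{thm:richards} and \eqref{eq:chain}, $D_1$ occurs for the partitions $\sigma_b,\mu,\nu,\theta_{b+1},\sigma_{b+2}$, and $D_2$ occurs for $\sigma_{b-1},\theta_{b-1},\mu,\nu,\sigma_{b+1}$. The rest follows from the labels and from $\mu\lhd\nu$.

(2) The first rows of $\mu,\sigma_b,\sigma_{b-1}$ have lengths $2b+1$, $b+1$, $b$. The partitions $\nu,\sigma_{b+2},\sigma_{b+1}$ have $2a+1$, $a$, $a+1$ rows.

(3) Removing the first $m$ rows from $\theta_{b-1},\sigma_b,\mu,\nu$ leaves
\[
(b,1^{a+1}),\qquad (b+1,1^a),\qquad (1^{a+1}),\qquad (1^a).
\]
The first two are hooks of size $e$, for which $D_{(j,1^{e-j})}=D^{(j+1,1^{e-j-1})}$. The last two have size less than $e$. So the $e$-regular labels have first rows $n$, $n+1$, $1$, $1$. Apply Corollary~\ref{cor:vanish}.

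(4) Let $\rho=\langle s,s'\rangle\unlhd\mu$. We must exclude a run of $e$ consecutive gaps before the last bead. Since $\rho_1\le2b+1$, all beads lie below $b+e$. So the beads at $b,\dots,e-2$ have not moved, and at most $b<e$ gaps lie between them and the last bead. The gaps below $b$ are among $0,\dots,b-1,s,s'$. As $e\ge b+2$, a run of $e$ gaps would force $\{s,s'\}=\{-2,-1\}$. Then $\rho$ would have $a+2$ rows, whereas $\rho\unlhd\mu$ implies that it has at least $2a+2$.

(5) Conjugation preserves $\partial$ and reverses dominance. So it carries \eqref{eq:chain} to the reversed chain for $(b,a)$. It sends $\nu$ and $\sigma_{b+1}$ to the partitions $\mu$ and $\sigma_a$ of that chain. Now use $(D^\rho)^\sharp=D_{\rho'}$.
\end{proof}

\subsection{Two Specht lattices}
For each simple module $X$ fix a primitive idempotent $\ep_X\in\hH$ with $\ep_XX\ne0$, and write $\ep_i=\ep_{D_i}$. A bar denotes reduction modulo $\varpi$. Loewy structures in blocks of weight two are studied in \cite{CT01,ST07}. We also need an integral statement, and we derive both parts of the next lemma from exponent matrices, as in \cite{Pl83}.

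\begin{lem}\label{lem:lattice}
\begin{enumerate}
\item The module $S^\mu$ has a submodule $U$ of length two with socle $D$ and head $D_1$.
\item There are $g_\mu,g_\nu\in\ep_1\hH\ep_2$ such that, for $\ld,\rho\in\{\mu,\nu\}$,
\[
\bar\ep_{E_\rho}\HH\,\bar g_\ld\ne0\iff\ld=\rho .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ld\in\{\mu,\nu\}$, and let $\widehat S$ be the Specht lattice. Denote the head of $S^\ld$ by $X_+$ and its socle by $X_-$, and call the other composition factors \emph{middle}. The modules $D_1$ and $D_2$ are middle.

For each composition factor $X$ we have $\ep_X\widehat S=\OO w_X$ for some $w_X$. Define $\delta(X,Y)\ge0$ by
\[
\ep_Y\hH w_X=\varpi^{\delta(X,Y)}\OO w_Y .
\]
Thus $\delta(X,Y)=0$ means that $\bar w_Y\in\HH\bar w_X$. In particular $\delta(X_+,X)=\delta(X,X_-)=0$. Since $\HH\bar w_X$ has simple head $X$, we have $\delta(X,Y)+\delta(Y,X)\ge1$ for $X\ne Y$. By \eqref{eq:schur}, the image of $\hH$ contains $s_\ld\End_\OO(\widehat S)$, so $\delta\le2$ everywhere.

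The sum $\delta(X_1,X_2)+\delta(X_2,X_3)+\dots+\delta(X_l,X_1)$ along a cycle is the least valuation of $\chi_\ld$ on $\ep_{X_1}\hH\ep_{X_l}\hH\cdots\ep_{X_2}\hH$. It is unchanged when the cycle is reversed, because $*$ preserves $\chi_\ld$ and sends each $\ep_X$ to a conjugate idempotent.

Let $X$ be middle. The cycle $(X_+,X,X_-)$ has sum at most $2$. Its reverse has sum $\delta(X_-,X)+\delta(X,X_+)$, where both terms are positive. Hence
\begin{equation}\label{eq:one}
\delta(X_-,X)=\delta(X,X_+)=1 .
\end{equation}
Suppose that $\delta(X,Y)=0$ for some middle $Y\ne X$. Then the cycle $(X_+,X,Y,X_-)$ has sum at most $2$ and its reverse has sum at least $3$, which is impossible. So $\HH\bar w_X$ has just the two composition factors $X$ and $X_-$. Taking $\ld=\mu$ and $X=D_1$ proves (1).

Let $E=E_\ld$, which is $X_+$ or $X_-$. By \eqref{eq:one}, the cycle $(D_1,E,D_2,E)$ has sum $2$. So there are
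\[
g_\ld\in\ep_1\hH\ep_E\hH\ep_2,\qquad h\in\ep_E\hH\ep_1,\qquad h'\in\ep_2\hH\ep_E
\]
such that $\chi_\ld(hg_\ld h')$ has valuation $2$. By Lemma~\ref{lem:block}(1), $S^\ld$ is the only Specht module containing all of $D_1,E,D_2$. So $g_\ld$ lies in the simple component of $\HH_F$ indexed by $\ld$. By \eqref{eq:schur},
\[
\tau(hg_\ld h')=s_\ld^{-1}\chi_\ld(hg_\ld h')\in\OO^\times .
\]
Hence $\bar h\bar g_\ld\ne0$. For $\rho\ne\ld$ the idempotent $\ep_{E_\rho}$ vanishes in that component, so $\ep_{E_\rho}\hH g_\ld=0$.
\end{proof}

\subsection{The first witness}\label{ss:first}
We know that $\Phi(D_1)=0$. Since $\Phi$ is not exact, the following needs a separate argument.

\begin{lem}\label{lem:invisible}
The module $U$ of Lemma~\ref{lem:lattice} satisfies $\Phi_{m|n}(U)=\Phi_{m|n}(D)$.
\end{lem}

\begin{proof}
Consider the module $Y=\Phi_{r|0}(U)$ over the classical $q$-Schur algebra. No nonzero submodule of $Y$ is killed by the Schur functor, so $Y$ has simple socle $L(\mu)$. Hence its composition factors $L(\rho)$ have core $(b^a)$, by the classification of blocks \cite[Chapter~5]{Ma99}. They also satisfy $\rho\unlhd\mu$, because $x_\rho S^\mu=0$ otherwise. By Lemma~\ref{lem:block}(4), none of them is killed by the Schur functor. So $Y$ has length two, and
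\begin{equation}\label{eq:exact}
0\to x_\alpha D\to x_\alpha U\to x_\alpha D_1\to0
\end{equation}
is exact for every composition $\alpha$.

Let $\gamma=(\alpha|\beta)\in\Lambda(m|n,r)$. Suppose first that all $\beta_j<e$. Then $y_\beta$ is a nonzero multiple of an idempotent commuting with $x_\alpha$. Apply this idempotent to \eqref{eq:exact}. Since $z_\gamma D_1=0$, we get $z_\gamma U=z_\gamma D$.

Suppose next that some $\beta_j\ge e$. Let $\eta$ be the idempotent antisymmetrizer on $e-1$ consecutive letters of this part. Then $z_\gamma=z_\gamma\eta$. Also $\eta D_1=0$, because $\hgt D_1=a<e-1$. So $\eta U=\eta D$, and again $z_\gamma U=z_\gamma D$.
\end{proof}

\begin{prop}\label{prop:base}
There is a witness of type $(a+1|b+1)$ and degree $ab+2e$ whose simple modules are the modules $D,D_1,D_2$ of \S\ref{ss:block}.
\end{prop}

\begin{proof}
Take $U$ as above. Let $U'$ be the dual of the $\sharp$-twist of the module $U$ attached to $(b,a)$. By Lemma~\ref{lem:block}(5), it has head $D$ and socle $D_2$. Condition (2) of Definition~\ref{def:witness} holds by Lemmas~\ref{lem:block}(3) and~\ref{lem:invisible}, symmetry and duality.

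Choose a surjection $\pi\colon\HH\to U$ with $\pi(1)\in\ep_1U$. Choose an embedding $\iota$ of $U'$ in its injective hull $\HH\bar\ep_2\subseteq\HH$. The resulting $f\in\CC$ has image isomorphic to $\Phi(D)$, so $f\ne0$. It lies in the space
\[
\CC_{12}=\{\phi\in\CC\mid \phi(t)=\phi(t\ep_1)\ep_2\text{ for all }t\in M\}.
\]
The liftable elements of $\CC_{12}$ come from $\ep_1\HH_F\ep_2$. So they form a space of dimension at most
\[
\sum_{\ld\vdash r}[S^\ld:D_1][S^\ld:D_2]=2 .
\]
This space contains the right multiplications by $\bar g_\mu$ and $\bar g_\nu$.

Let $\rho\in\{\mu,\nu\}$. Since $\Phi(E_\rho)\ne0$, one of the right ideals $M^\gamma$ does not annihilate $E_\rho$. It then contains an element acting non-nilpotently on $E_\rho$, and hence a primitive idempotent $\eta_\rho$ conjugate to $\bar\ep_{E_\rho}$. Put $P_\rho=\eta_\rho\HH\subseteq M^\gamma$.

By Lemma~\ref{lem:lattice}(2), $P_\rho\,\bar g_\ld\ne0$ exactly when $\ld=\rho$. On the other hand $f$ vanishes on both $P_\mu$ and $P_\nu$, because $\pi(P_\rho)\subseteq\eta_\rho U=0$. So $\bar g_\mu$, $\bar g_\nu$ and $f$ are linearly independent in $\CC_{12}$. Therefore $f$ is not liftable.
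\end{proof}

\begin{rmk}
The argument also applies to the dual diagram, in which $D_1$ and $D_2$ are exchanged. So the quotient of $\CC$ by its liftable part, viewed as an $\HH$-bimodule, has composition factors $D_1\otimes D_2$ and $D_2\otimes D_1$. As $r<(m+1)(n+1)$, we have $c_{m|n,r}=r!$, and hence
\[
\dim\CC_{m|n,r}\ge r!+2\dim D_1\dim D_2 .
\]
For $e=3$, the modules $D_1$ and $D_2$ are the trivial and sign modules of $\HH_7$, which gives the bound $5042$.

For $q=1$ the degree $r=mn+m+n-1$ cannot be lowered. In smaller degrees $\K\fS_r$ acts faithfully by \cite[Theorem~1]{CEKO22}, and a faithful module over a self-injective algebra has the double centralizer property.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $m,n\ge2$ and $e<m+n$. Since $2\le e-1\le m+n-2$, we can choose $1\le a<m$ and $1\le b<n$ with $a+b=e-1$. Put $c=m-a-1$ and $d=n-b-1$. We start from the witness of Proposition~\ref{prop:base}, and add $c$ rows and $d$ columns by Proposition~\ref{prop:step}.

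If $e=m+n-1$, then $c=d=0$ and the witness already has the required type. Its degree is $mn+m+n-1\le2mn-1$. Otherwise we may assume by symmetry that $c\ge1$.

First add a row of length $2b+1$. This is allowed by Lemma~\ref{lem:block}(2), since $b+1<e$. All three simple modules now have width $2b+1$. By Lemma~\ref{lem:height}, the height of $D$ remains $2a+1$, because $(2b+1)+(2a+1)=2e$. The other two heights lie between $a$ and $a+2\le2a+1$.

Next add $d$ columns of length $2a+1$. The first is allowed since $a+1<e$, and after it all three heights equal $2a+1$. By the symmetric form of Lemma~\ref{lem:height}, the three widths remain equal to one another, and grow by at most one at each step.

Finally add $c-1$ rows whose length is the common width, which is at most $2b+1+d$. We obtain a witness of type $(m|n)$ whose degree is at most
\[
ab+2e+c(2b+1+d)+d(2a+1).
\]
This is smaller than $2mn=2ab+2e+2c(b+1)+2d(a+1)+2cd$. In both cases Lemma~\ref{lem:degree} gives non-liftable elements in all higher degrees, and the theorem follows from \S\ref{ss:lift}. \qed

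\section{A basis of invariants for $GL(m|1)$}

In this section $m\ge1$ and $n=1$. Weights are written $\gamma=(\alpha|j)$ and are ordered lexicographically. A partition $\ld\vdash r$ with $\ld_{m+1}\le1$ has the form $(\alpha,1^j)$, where $\alpha=(\ld_1,\dots,\ld_m)$ and $j=\max(0,\ld'_1-m)$. We put $\gamma(\ld)=(\alpha|j)$.

\subsection{Divided antisymmetrizers}
Let $\mathcal A=\ZZ[q,q^{-1}]$, with $q$ an indeterminate.

\begin{lem}\label{lem:divide}
Over $\mathcal A$ we have $My_{(m+j)}\subseteq[j]^!M$.
\end{lem}

\begin{proof}
Write $y=y_{(m+j)}$. By \eqref{eq:action}, every basis tensor has the form $\pm\be_\bi T_w$ with $w\in\fS_{m+j}$ and $i_1\le\dots\le i_{m+j}$. Since $T_wy=\pm y$, it suffices to consider $\be_\bi y$.

If an even letter is repeated among $i_1,\dots,i_{m+j}$, then $(1+q)\be_\bi y=0$, so $\be_\bi y=0$. Otherwise the positions $m+1,\dots,m+j$ all carry the odd letter. The antisymmetrizer on these positions is a left factor of $y$, and it multiplies $\be_\bi$ by $[j]^!$.
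\end{proof}

\subsection{The basis theorem}
We recall the following facts from \cite[\S\S4, 5, 7]{DJ86}; for $q=1$ see \cite{Ja78}. Let $w_\ld$ be the permutation carrying the row-reading $\ld$-tableau to the column-reading one, and put $u_\ld=x_\ld T_{w_\ld}y_{\ld'}$.
\begin{enumerate}
\item[(a)] Over $\mathcal A$, we have $x_\rho\HH y_{\ld'}=0$ unless the decreasing rearrangement of $\rho$ is dominated by $\ld$. Moreover $x_\ld\HH y_{\ld'}=\mathcal Au_\ld$, and $T_{w_\ld}$ has coefficient $1$ in $u_\ld$.
\item[(b)] There is a set $B_\ld\subseteq\fS_r$, indexed by the standard tableaux, such that $\{u_\ld T_d\mid d\in B_\ld\}$ is a basis of the right Specht module $u_\ld\HH$ over every field.
\item[(c)] Over $\K$, the module $u_\ld\HH$ is the common kernel of the homomorphisms
\[
\psi_{i,c}\colon x_\ld\HH\to x_\rho\HH,\qquad x_\ld\mapsto\sum_{w\in\fS_\rho\fS_\ld}T_w .
\]
Here $\rho$ is obtained from $\ld$ by moving $c\ge1$ nodes from row $i+1$ to row $i$. The map $\psi_{i,c}$ is left multiplication by an element involving only the letters of these two rows.
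\end{enumerate}
For $\ld=(\alpha,1^j)$ as above and $d,d'\in B_\ld$, Lemma~\ref{lem:divide} allows us to define over $\mathcal A$ the operator
\[
Y^\ld_{d,d'}\colon M\to M,\qquad t\longmapsto\frac{1}{[j]^!}\;t\,T_d^*\,y_{\ld'}T_{d'} .
\]

\begin{thm}\label{thm:basis}
The operators $Y^\ld_{d,d'}$, for $\ld\vdash r$ with $\ld_{m+1}\le1$ and $d,d'\in B_\ld$, are linearly independent after specialization to any field. Over $\K$ they form a basis of $\CC_{m|1,r}$.
\end{thm}

\begin{proof}
Define a form on $M^\gamma$ by $(z_\gamma h,t)=\tau(t^*h)$, and declare distinct summands of $M$ orthogonal. This form is symmetric, is nondegenerate over every field, and satisfies $(sh,t)=(s,th^*)$. Hence $\Sc$ and $\CC$ are closed under taking adjoints.

\emph{Linear independence.} We work first over $\mathcal A$. Let $\gamma=\gamma(\ld)=(\alpha|j)$. Since $M^{(\beta|l)}\subseteq x_{(\beta,1^l)}\HH$, fact (a) shows that $Y^\ld_{d,d'}$ kills $M^\delta$ for all $\delta>\gamma$.

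Let $y$ be the antisymmetrizer on the last $j$ letters, so that $z_\gamma=yx_\ld$. We have $yT_{w_\ld}=T_{w_\ld}y'$, where $y'$ is the antisymmetrizer on the letters $m+1,\dots,m+j$. As $y'$ is a left factor of $y_{\ld'}$, it follows that $u_\ld\in M^\gamma$ and $yu_\ld=[j]^!u_\ld$.

Comparing coefficients of $T_{w_\ld}$ in (a) gives $x_\ld hy_{\ld'}=q^{-\ell(w_\ld)}\tau(u_\ld^*h)\,u_\ld$ for $h\in\HH$. Multiplying on the left by $y$, we obtain
\[
Y^\ld_{d,d'}(t)=q^{-\ell(w_\ld)}\,(t,u_\ld T_d)\;u_\ld T_{d'}\qquad(t\in M^\gamma).
\]
By (b), for fixed $\ld$ these restrictions to $M^\gamma$ are linearly independent over every field. Given a nontrivial relation among all the operators, choose $\ld$ occurring in it with $\gamma(\ld)$ largest. Restricting to $M^{\gamma(\ld)}$ gives a contradiction.

\emph{Spanning.} Over $\K$ the operators lie in $\CC$, because the basis of $\Sc$ is defined over $\mathcal A$. It remains to show that $\dim\CC\le c_{m|1,r}$.

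Let $K_\gamma\subseteq M^\gamma$ be the common kernel of all homomorphisms $M^\gamma\to M^\delta$ with $\delta>\gamma$. Suppose that $f\in\CC$ vanishes on all these $M^\delta$. Then both $f$ and its adjoint map $M^\gamma$ into $K_\gamma$. So the restriction of $f$ to $M^\gamma$ lies in a space of dimension $(\dim K_\gamma)^2$. Therefore
\begin{equation}\label{eq:upper}
\dim\CC\le\sum_\gamma(\dim K_\gamma)^2 .
\end{equation}

Let $\gamma=(\alpha|j)$. If $\alpha_i<\alpha_{i+1}$ for some $i$, exchanging these parts gives an isomorphism $M^\gamma\cong M^\delta$ with $\delta>\gamma$. If $\alpha_m=0<j$, then $M^\gamma\subseteq M^\delta$ for $\delta=(\alpha_1,\dots,\alpha_{m-1},1\,|\,j-1)>\gamma$. In both cases $K_\gamma=0$.

In all other cases $\gamma=\gamma(\ld)$ for a partition $\ld$, and $M^\gamma\subseteq x_\ld\HH$. We restrict the maps of (c) to $M^\gamma$.
\begin{itemize}
\item For $i<m$, the map $\psi_{i,c}$ commutes with $y$. So it sends $M^\gamma$ into some $M^\delta$ with $\delta>\gamma$.
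\item For $i=m$ we have $c=1$, and the image lies in $M^\delta$ for $\delta=(\alpha_1,\dots,\alpha_m+1\,|\,j-1)>\gamma$.
\item For $i>m$, the map is left multiplication by some $1+T_l$ with $(1+T_l)y=0$. So it kills $M^\gamma$.
\end{itemize}
By (c), $K_\gamma\subseteq u_\ld\HH$. Now \eqref{eq:upper} gives $\dim\CC\le c_{m|1,r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $n=1$ and $m\ge1$, use Lemma~\ref{lem:divide} and Theorem~\ref{thm:basis}. The assertion on generators holds because $y_{(m+j)}$ is a factor of $y_{\ld'}$ when $j>0$. For $n=0$ the same proof applies with $j=0$ throughout, and recovers the classical result. The remaining cases follow by symmetry.
\end{proof}

Taking $q=1$ gives the solution of (P2).

\begin{cor}
Let $V_\ZZ=\ZZ^{m|1}$. The operators $Y^\ld_{d,d'}$ form a $\ZZ$-basis of the ring of all endomorphisms of $V_\ZZ^{\otimes r}$ induced by $\mathbb Q\fS_r$. This ring is generated by $\fS_r$ and the operators
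\[
\frac1{j!}\sum_{w\in\fS_{m+j}}\operatorname{sgn}(w)\,w\qquad(m+j\le r).
\]
Its base change to any field of characteristic $\ne2$ is $\End_{GL(m|1)}(V^{\otimes r})$.
\end{cor}

\begin{proof}
The operators are linearly independent modulo every prime, so they span a pure sublattice. Their number is the rank $c_{m|1,r}$ of the ring. The other assertions follow from Theorem~\ref{thm:basis}.
\end{proof}

For $m=2$, $r=5$ and $p=3$, the only generator with a denominator divisible by $p$ is the one with $j=3$. This agrees with \cite[Theorem~5]{CEKO22}.

\section{A variant for $\imath$Schur superalgebras}

Let $q\ne1$ be a root of unity of odd order $e$. Let $\mathbb H$ be the Hecke algebra of type $\mathrm B_d$ with equal parameters. It acts on $\mathbb V^{\otimes d}$, where $\mathbb V$ has dimension $(2m+1)|2n$, and its centralizer is the $\imath$Schur superalgebra $\mathbb S^\jmath_{m|n,d}$ of \cite{CL22}. Put
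\[
\CC^\jmath_{m|n,d}=\End_{\mathbb S^\jmath_{m|n,d}}(\mathbb V^{\otimes d}),\qquad
c^\jmath_{m|n,d}=\sum_{i=0}^d\binom di^2c_{m+1|n,i}\;c_{m|n,d-i}.
\]
The proof below also shows that $c^\jmath_{m|n,d}$ is the dimension of $\CC^\jmath_{m|n,d}$ for generic $q$.

\begin{thm}
\begin{enumerate}
\item If $m=0$ or $n\le1$, then $\dim\CC^\jmath_{m|n,d}=c^\jmath_{m|n,d}$ for all $d$.
\item If $m\ge1$, $n\ge2$ and $e\le m+n$, then $\dim\CC^\jmath_{m|n,d}>c^\jmath_{m|n,d}$ for all $d\ge2(m+1)n-1$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $-1$ is not a power of $q$, the product $\prod_{|i|<d}(q+q^{-i})$ is nonzero. Under this condition Dipper and James \cite{DJ92} showed that
\[
\mathbb H\cong\bigoplus_{i=0}^d\operatorname{Mat}_{\binom di}(\HH_i\otimes\HH_{d-i}).
\]
By the proof of the isomorphism theorem in \cite[\S5]{CL22}, the resulting Morita equivalence sends $\mathbb V^{\otimes d}$ to $\bigoplus_iM_{m+1|n,i}\otimes M_{m|n,d-i}$. Taking centralizers twice, we find
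\[
\CC^\jmath_{m|n,d}\cong\bigoplus_{i=0}^d\operatorname{Mat}_{\binom di}\big(\CC_{m+1|n,i}\otimes\CC_{m|n,d-i}\big).
\]
Part (1) now follows from Theorem~\ref{thm:B}. For (2), every summand has at least its generic dimension by \S\ref{ss:lift}, and the summand with $i=d$ has larger dimension by Theorem~\ref{thm:A}.
\end{proof}

\begin{thebibliography}{CEKO22}

\bibitem[BR87]{BR87} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987).

\bibitem[Br98]{Br98} J.~Brundan, \emph{Modular branching rules and the Mullineux map for Hecke algebras of type A}, Proc. London Math. Soc. \textbf{77} (1998).

\bibitem[BK03]{BK03} J.~Brundan and J.~Kujawa, \emph{A new proof of the Mullineux conjecture}, J. Algebraic Combin. \textbf{18} (2003).

\bibitem[CL22]{CL22} J.~Chen and L.~Luo, \emph{Multiplication formulas and isomorphism theorem of $\imath$Schur superalgebras}, arXiv preprint, 2022.

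\bibitem[CT01]{CT01} J.~Chuang and K.~M.~Tan, \emph{On certain blocks of Schur algebras}, Bull. London Math. Soc. \textbf{33} (2001).

\bibitem[CEKO22]{CEKO22} K.~Coulembier, P.~Etingof, A.~Kleshchev and V.~Ostrik, \emph{Super invariant theory in positive characteristic}, arXiv:2211.11933.

\bibitem[DP76]{DP76} C.~De Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976).

\bibitem[DJ86]{DJ86} R.~Dipper and G.~James, \emph{Representations of Hecke algebras of general linear groups}, Proc. London Math. Soc. \textbf{52} (1986).

\bibitem[DJ92]{DJ92} R.~Dipper and G.~James, \emph{Representations of Hecke algebras of type $B_n$}, J. Algebra \textbf{146} (1992).

\bibitem[Do98]{Do98} S.~Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser. 253, 1998.

\bibitem[Do01]{Do01} S.~Donkin, \emph{Symmetric and exterior powers, linear source modules and representations of Schur superalgebras}, Proc. London Math. Soc. \textbf{83} (2001).

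\bibitem[Do20]{Do20} S.~Donkin, \emph{Double centralisers and annihilator ideals of Young permutation modules}, arXiv:2006.02344.

\bibitem[DG14]{DG14} J.~Du and H.~Gu, \emph{A realization of the quantum supergroup $\mathbf U(\mathfrak{gl}_{m|n})$}, J. Algebra \textbf{404} (2014).

\bibitem[DLZ18]{DLZ18} J.~Du, Y.~Lin and Z.~Zhou, \emph{Polynomial super representations of the hyperalgebra of $\mathfrak{gl}_{m|n}$ at roots of unity}, arXiv:1804.02126.

\bibitem[DPS98]{DPS98} J.~Du, B.~Parshall and L.~Scott, \emph{Quantum Weyl reciprocity and tilting modules}, Comm. Math. Phys. \textbf{195} (1998).

\bibitem[DR11]{DR11} J.~Du and H.~Rui, \emph{Quantum Schur superalgebras and Kazhdan--Lusztig combinatorics}, J. Pure Appl. Algebra \textbf{215} (2011).

\bibitem[FHK08]{FHK08} M.~Fang, A.~Henke and S.~Koenig, \emph{Comparing $GL_n$-representations by characteristic-free isomorphisms between generalized Schur algebras}, Forum Math. \textbf{20} (2008).

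\bibitem[FK97]{FK97} B.~Ford and A.~Kleshchev, \emph{A proof of the Mullineux conjecture}, Math. Z. \textbf{226} (1997).

\bibitem[GP00]{GP00} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[Ha99]{Ha99} M.~H\"arterich, \emph{Murphy bases of generalized Temperley--Lieb algebras}, Arch. Math. \textbf{72} (1999).

\bibitem[Ja78]{Ja78} G.~James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, 1978.

\bibitem[LNX20]{LNX20} C.-J.~Lai, D.~Nakano and Z.~Xiang, \emph{On $q$-Schur algebras corresponding to Hecke algebras of type B}, Transform. Groups, published online 2020.

\bibitem[Ma99]{Ma99} A.~Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, Univ. Lecture Ser. 15, Amer. Math. Soc., 1999.

\bibitem[Mi06]{Mi06} H.~Mitsuhashi, \emph{Schur--Weyl reciprocity between the quantum superalgebra and the Iwahori--Hecke algebra}, Algebr. Represent. Theory \textbf{9} (2006).

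\bibitem[Pl83]{Pl83} W.~Plesken, \emph{Group rings of finite groups over $p$-adic integers}, Lecture Notes in Math. 1026, 1983.

\bibitem[Ri96]{Ri96} M.~J.~Richards, \emph{Some decomposition numbers for Hecke algebras of general linear groups}, Math. Proc. Cambridge Philos. Soc. \textbf{119} (1996).

\bibitem[ST07]{ST07} S.~Schroll and K.~M.~Tan, \emph{Weight 2 blocks of general linear groups and modular Alvis--Curtis duality}, arXiv:0705.1597.

\bibitem[Se84]{Se84} A.~Sergeev, \emph{The tensor algebra of the identity representation as a module over the Lie superalgebras $Gl(n,m)$ and $Q(n)$}, Mat. Sb. \textbf{123} (1984).

\bibitem[Xu97]{Xu97} M.~Xu, \emph{On Mullineux' conjecture in the representation theory of symmetric groups}, Comm. Algebra \textbf{25} (1997).

\end{thebibliography}

\end{document}
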